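# Geometric partial comodules: limits for every comonad, a closed tensor product, and pure Galois descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Vercruysse proved that geometric partial comodules over a coalgebra over a field form a complete and cocomplete category. They showed that this category is oplax monoidal over a bialgebra, and they gave sufficient conditions for a Hopf–Galois structure theorem. We strengthen all three results. Completeness and cocompleteness hold for an arbitrary comonad on any complete, cocomplete, well-powered and well-copowered category. Over any bialgebra over any commutative ring, the category has a biclosed monoidal structure. For bijective antipodes, the structure theorem holds if and only if the extension is Galois and left pure.

## 1. Introduction

### Previous results

Hu and Vercruysse [HV] introduced quasi, lax and geometric partial comodules over a coalgebra $H$ in a monoidal category. Their main results are the following.

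1. Colimits lift from the base category if $-\otimes H$ preserves colimits [HV, Theorem 2.22]. Over a **field**, geometric partial comodules form a complete and cocomplete category with a generator [HV, Corollaries 2.28, 2.29].
2. For a bialgebra over a field, this category is **oplax** monoidal [HV, Theorem 3.9].
3. Let $B\subseteq A$ be a partial Hopf–Galois extension with $A$ geometric. Suppose that $A$ is left **faithfully flat** over $B$, or that $B$ is pure and **central** in $A$. Then $\mathrm{Mod}_B$ is equivalent to the category of minimal geometric partial Hopf modules [HV, Corollary 4.29].

Saracco and Vercruysse later developed globalization [SV1]. They showed that it can fail for algebras and topological spaces [SV1, SV2], and that it holds for flat coalgebras in abelian categories [SV3]. To my knowledge, items 1–3 remain the best results of their kind. In particular, [SV3, §4] still treats the category as non-monoidal.

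### New results

The definitions of [HV] make sense for any comonad in place of $-\otimes H$; see §2.

**Theorem A.** *Let $\mathcal C$ be complete, cocomplete, well-powered and well-copowered, and let $T$ be any comonad on $\mathcal C$. The categories of quasi, lax and geometric partial $T$-comodules are complete and cocomplete, and their forgetful functors preserve colimits. If $\mathcal C$ is locally presentable and $T$ is accessible, all three categories are locally presentable.*

This covers arbitrary corings and partial actions of arbitrary topological monoids. It also covers partial coactions in the category of commutative algebras, that is, partial actions on affine schemes.

**Theorem B.** *Let $H$ be any bialgebra in a braided closed monoidal Grothendieck category $\mathcal C$, for instance in modules over a commutative ring. The category $\mathrm{gPCom}^H$ of geometric partial comodules has a biclosed monoidal structure for which both functors*
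$$\mathrm{Com}^H\hookrightarrow \mathrm{gPCom}^H\to\mathcal C$$
*are strong monoidal. It is symmetric if $\mathcal C$ is symmetric and $H$ is commutative.*

This tensor product differs from the non-unital one of [HV]. Remark 3.2 compares the two.

The terminology of the next theorem is given in §4.1. "Coring type" means that the comultiplication of $H$ descends to $A\bullet H$.

**Theorem C.** *Let $H$ be a Hopf algebra with bijective antipode over a field, let $A$ be a quasi partial $H$-comodule algebra, and put $B=A^{\mathrm{co}H}$. Assume one of the following:*

* *(a) $A$ is geometric;*
* *(b) $H$ is commutative and $A$ is of coring type;*
* *(c) $H$ is finite-dimensional and $A$ is of coring type.*

*Then $-\otimes_BA$ is an equivalence from $\mathrm{Mod}_B$ to the category of minimal partial Hopf modules **if and only if** $\mathrm{can}:A\otimes_BA\to A\bullet H$ is bijective and $B$ is a pure left $B$-submodule of $A$. In that case $A$ is the restriction, to a quotient algebra, of a faithfully flat global $H$-Galois extension of $B$.*

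For bijective antipodes, case (a) removes both flatness and centrality from item 3 and adds the converse. Case (b) includes every restriction of an affine group scheme action to a quotient algebra, and these usually fall outside item 3 (§4.2). Item 3 does not assume a bijective antipode, and I claim no improvement without that assumption.

General descent criteria, such as purity in the bimodule sense [Mes], force purity on both sides. Example 4.6 is pure on one side only and flat on neither. For unital partial actions of finite groups, the last assertion of Theorem C goes back to [DFP].

We also show that flatness cannot be dropped from the globalization theorem of [SV3] (Example 3.3).

## 2. Arbitrary comonads

Categories are locally small. Let $(T,\delta,\varepsilon)$ be a comonad on a cocomplete category $\mathcal C$.

A *datum* is a cospan $X\xrightarrow{\rho}X^\bullet\xleftarrow{\pi}TX$ with $\pi$ epic. For $T=-\otimes H$ one writes $X^\bullet=X\bullet H$. A *morphism* of data is an arrow $f:X\to X'$ for which there is a (necessarily unique) $f^\bullet$ with $f^\bullet\rho=\rho'f$ and $f^\bullet\pi=\pi'\,Tf$. A datum is *counital* if some $e:X^\bullet\to X$ satisfies $e\pi=\varepsilon_X$ and $e\rho=1$.

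Let $P_1$ and $P_2$ be the pushouts of $\pi$ along $T\rho$ and along $T\pi\,\delta_X$, respectively. Let $c_i$ be the composite $X\to X^\bullet\to P_i$. Let $\theta_i:P_i\to\Theta$ form the pushout of the two epimorphisms $T(X^\bullet)\to P_i$. A counital datum is

* *quasi* if $\theta_1c_1=\theta_2c_2$;
* *lax* if it is quasi and $\theta_1$ is invertible;
* *geometric* if it is quasi and both $\theta_i$ are invertible.

For $u:TX\to W$ and $x:X\to W$, write $u\Downarrow x$ if there is $w:X^\bullet\to W$ with $w\pi=u$ and $w\rho=x$. Counitality says $\varepsilon_X\Downarrow1_X$. An arrow $f$ is a morphism exactly when $\pi'\,Tf\Downarrow\rho'f$.

By the universal properties of the pushouts, the three conditions above say, respectively, that for all $v:T(X^\bullet)\to W$ and $x,x':X\to W$:

* (Q) $v\,T\rho\Downarrow x$ and $v\,T\pi\,\delta_X\Downarrow x'$ imply $x=x'$;
* (L) $v\,T\rho\Downarrow x$ implies $v\,T\pi\,\delta_X\Downarrow x$;
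* (G) $v\,T\rho\Downarrow x$ if and only if $v\,T\pi\,\delta_X\Downarrow x$.

Let $\mathcal P$ be any of the three categories, and let $U:\mathcal P\to\mathcal C$ be its faithful forgetful functor.

**Lemma 2.1.** *Let $(X_i)$ be a small family in $\mathcal P$, and let $f_i:UX_i\to X$ be jointly epic. Then $X$ has a structure in $\mathcal P$ such that an arrow $g$ from $X$ to any datum is a morphism if and only if all $gf_i$ are morphisms.*

We call this the *final structure*.

*Proof.* Let $X^\bullet$ be the colimit of the diagram formed by all the zigzags
$$TX\xleftarrow{Tf_i}TX_i\xrightarrow{\pi_i}X_i^\bullet\xleftarrow{\rho_i}X_i\xrightarrow{f_i}X$$
with their end objects shared. Call the coprojections $\pi,f_i^\bullet,\rho$.

Suppose $w\pi=w'\pi$. Since $\pi_i$ is epic, $wf_i^\bullet=w'f_i^\bullet$. Hence $w\rho f_i=w'\rho f_i$ for all $i$, so $w\rho=w'\rho$. Thus $w=w'$, and $\pi$ is epic.

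By construction,
$$u\Downarrow x\quad\Longleftrightarrow\quad u\,Tf_i\Downarrow xf_i\ \text{ for all }i. \tag{1}$$
This gives the universal property. It also gives counitality, since $\varepsilon_X\,Tf_i=f_i\varepsilon_{X_i}$.

Given $v:T(X^\bullet)\to W$, put $v_i=v\,T(f_i^\bullet)$. Naturality gives
$$v\,T\rho\,Tf_i=v_i\,T\rho_i,\qquad v\,T\pi\,\delta_X\,Tf_i=v_i\,T\pi_i\,\delta_{X_i}.$$
By (1) and joint epicity, each of (Q), (L) and (G) passes from the $X_i$ to $X$. ∎

**Proof of Theorem A.**

*Colimits.* Form the colimit in $\mathcal C$ and give it the final structure.

*Limits.* Let $D$ be a small diagram in $\mathcal P$, and let $(L,l_j)$ be the limit of $UD$. A cone over $D$ is an object $W$ of $\mathcal P$ with an arrow $w:UW\to L$ such that all $l_jw$ are morphisms. Call the cone *monic* if $w$ is monic.

Up to isomorphism there is only a set of monic cones. Indeed, $L$ has a set of subobjects $Z$, each $TZ$ has a set of quotients $Z^\bullet$, and there is a set of arrows $Z\to Z^\bullet$.

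Every arrow of $\mathcal C$ is an epimorphism followed by a monomorphism. To see this, intersect all subobjects through which it factors. The first factor is then epic because equalizers exist.

Given a small family of cones $W_i$, factor $\coprod UW_i\to L$ in this way and give the middle object the final structure. By Lemma 2.1 this is a monic cone that receives a morphism of cones from each $W_i$.

In particular, every cone maps to a monic cone. Applying the construction to a representative set of all monic cones gives a monic cone to which every cone maps. These maps are unique, since the cone is monic and $U$ is faithful. This cone is therefore the limit.

*Local presentability.* We use the Makkai–Paré limit theorem in the following form [AR, 2.72, 2.76]. Inserters and equifiers of accessible functors between accessible categories are accessible, with accessible projections. The same then holds for requiring a natural transformation to be invertible: insert an inverse and impose two equations.

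Cospans $X\to X^\bullet\leftarrow TX$ are obtained from $\mathcal C\times\mathcal C$ by two inserters. The objects $P_1$, $P_2$, $\Theta$ and $X^\bullet\amalg_{TX}X^\bullet$ are accessible functors of the cospan, being finite colimits of accessible functors.

The arrow $\pi$ is epic exactly when the codiagonal $X^\bullet\amalg_{TX}X^\bullet\to X^\bullet$ is invertible. Counitality inserts $e$ and imposes two equations. Since $\pi$ is epic, $e$ is unique and is respected by every morphism. The remaining axioms are an equation and the invertibility of none, one or both of the $\theta_i$.

Hence $\mathcal P$ is accessible. Being cocomplete, it is locally presentable. ∎

## 3. The closed tensor product

Let $\mathcal C$ be as in Theorem B. For a coalgebra $H$, the comonad $T=-\otimes H$ is additive and preserves colimits. Call a subobject $R$ of a comodule $V$ *invariant* if $\delta(R)$ lies in the image of $R\otimes H\to V\otimes H$. Without flatness, $R$ need not be a comodule.

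The next lemma replaces the description by minimal covers in [SV1, SV3].

**Lemma 3.1.** *Counital data on $X$ correspond to subobjects $R_X\subseteq TX$ with $\varepsilon_X(R_X)=X$, through*
$$R_X=\pi^{-1}(\rho X),\qquad K_X:=\ker\pi=R_X\cap\ker\varepsilon_X .$$

1. *An arrow $f:X\to X'$ is a morphism if and only if $Tf(R_X)\subseteq R_{X'}$.*
2. *$X$ is geometric if and only if it is lax, if and only if $R_X$ is invariant.*
3. *For vector spaces, let $GX$ be the largest subcomodule of $X\otimes H$ contained in $R_X$. Then $X$ is quasi if and only if $\varepsilon_X(GX)=X$.*

*Proof.* In a counital datum $e$ splits $\rho$. So $X^\bullet=X\oplus Q$, with $\rho=(1,0)$ and $\pi=(\varepsilon_X,q)$. The arrow $(\varepsilon_X,q)$ is epic exactly when $q$ is epic and $R=\ker q$ maps onto $X$. This gives the correspondence.

If $f^\bullet$ exists, it induces an arrow $\bar f:Q\to Q'$ with $\bar fq=q'\,Tf$. Conversely, given such an $\bar f$, take $f^\bullet=f\oplus\bar f$. This proves (1).

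Put $d=Tq\,\delta_X$ and $K=K_X$. In $T(X^\bullet)=TX\oplus TQ$ we have $T\rho=(1,0)$ and $T\pi\,\delta_X=(1,d)$. Therefore
$$P_1=TX/K\oplus TQ,\qquad P_2=(TX\oplus TQ)/(1,d)K,\qquad \Theta=TX/K\oplus TQ/d(K).$$
Since $\rho\varepsilon_X=\pi$ on $R$, the arrows $c_1\varepsilon_X$ and $c_2\varepsilon_X$ on $R$ are induced by $(1,0)$ and $(1,d)$. So $X$ is quasi exactly when $d(R)\subseteq d(K)$.

Moreover, $\theta_1$ is invertible exactly when $d(K)=0$, and then $\theta_2$ is invertible too. Thus "lax" and "geometric" both mean $d(R)=0$. By right exactness of $T$, this is invariance, which proves (2).

Over a field, $\ker d$ is a subcomodule because $d$ is colinear. It lies in $R$ by the counit axiom, and it contains every subcomodule lying in $R$. So $\ker d=GX$. Finally, $d(R)\subseteq d(K)$ means $R=K+GX$, that is, $\varepsilon_X(GX)=X$. ∎

**Proof of Theorem B.** Colinear images of invariant subobjects are invariant.

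If $R\subseteq V$ and $R'\subseteq V'$ are invariant, so is the image of $R\otimes R'$ in $V\otimes V'$. Indeed, the pullback $\tilde R=R\times_{TV}TR\to R$ is epic, and so is $\tilde R'\to R'$. Hence $\tilde R\otimes\tilde R'\to R\otimes R'$ is epic. On $\tilde R\otimes\tilde R'$, the coaction of $V\otimes V'$ factors through $TR\otimes TR'\to T(R\otimes R')$.

Let $\mu:TX\otimes TX'\to T(X\otimes X')$ be given by the braiding and the multiplication of $H$. For modules it is
$$(x\otimes h)\otimes(x'\otimes h')\mapsto x\otimes x'\otimes hh'.$$
It is the unique colinear arrow with $\varepsilon_{X\otimes X'}\,\mu=\varepsilon_X\otimes\varepsilon_{X'}$. It is natural and associative, and $\eta:\mathbb 1\to H$ is a unit for it. Define
$$R_{X\otimes X'}=\mu(R_X\otimes R_{X'}),\qquad R_{\mathbb 1}=\eta(\mathbb 1), \tag{2}$$
where the right-hand sides denote images. These subobjects are invariant and map onto $X\otimes X'$ and $\mathbb 1$. By Lemma 3.1 they define geometric partial comodules, and $\otimes$ is a bifunctor on $\mathrm{gPCom}^H$.

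Tensoring preserves epimorphisms. So both bracketings of a triple product have as their subobject the image of $R_X\otimes R_{X'}\otimes R_{X''}$. Likewise $R_{\mathbb 1\otimes X}$ and $R_{X\otimes\mathbb 1}$ correspond to $R_X$. The constraints of $\mathcal C$ therefore lift to isomorphisms, and they are coherent because $U$ is faithful. In the symmetric commutative case, $\mu$ commutes with the symmetry, which then lifts as well.

A global comodule $V$ has $R_V=\delta(V)$, and $\mu(\delta_V\otimes\delta_{V'})=\delta_{V\otimes V'}$. So both functors in the statement are strong monoidal.

Let $(f_i:X_i\to X)$ be a colimit cocone. By Lemmas 2.1 and 3.1, $R_X=\sum_iTf_i(R_{X_i})$. Since $-\otimes R_{X'}$ preserves coproducts and epimorphisms,
$$R_{X\otimes X'}=\sum_iT(f_i\otimes X')(R_{X_i\otimes X'}).$$
Hence $-\otimes X'$ preserves colimits in $\mathrm{gPCom}^H$, and similarly so does $X'\otimes-$. By Theorem A the category is locally presentable, so both functors have right adjoints. ∎

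**Remark 3.2.** Over a field, (2) is universal. Let $\boxtimes$ be any bifunctor on $\mathrm{gPCom}^H$ that lifts $\otimes$ and extends the tensor product of global comodules. The maps $R_X\to X$ are morphisms from global comodules, so $R_X\otimes R_{X'}\to X\boxtimes X'$ is a morphism. By Lemma 3.1(1), the identity map is then a morphism from (2) to $X\boxtimes X'$.

The identity is also a morphism from (2) to the product of data in [HV, §3.2], because $\pi\mu(r\otimes r')=\rho(\varepsilon r\otimes\varepsilon r')$ holds there for $r\in R_X$, $r'\in R_{X'}$.

A monoid for (2) is an algebra $A$ for which $R_A$ is a subalgebra of $A\otimes H$. So the monoids are exactly the quotient algebras of comodule algebras, with their induced partial comodule structures.

**Example 3.3 (globalization fails without flatness).** Over $\mathbb Z$, let $H=\mathbb Zg\oplus\mathbb Za\oplus(\mathbb Z/2)b$, with $g$ grouplike and $a,b$ primitive with respect to $g$. Take $X=\mathbb Z$ and $R=\langle 2g,\ g+2a,\ b\rangle\subseteq H$. We have $\varepsilon(g+2a)=1$ and
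$$\Delta(g+2a)=(g+2a)\otimes g+2g\otimes a,\qquad \Delta b=(g+2a)\otimes b+b\otimes g .$$
So $R$ defines a geometric partial comodule.

Suppose it is induced from a comodule $M$. The induced structure is the final one, so $R$ is the image of a colinear map $f:M\to H$. Write coactions as
$$m\mapsto m\otimes g+\alpha(m)\otimes a+\beta(m)\otimes b,$$
with $\beta(m)\in M/2M$. Choose $m$ with $f(m)=b$, and let $n\in M$ lift $\beta(m)$.

The $a\otimes b$ component of coassociativity gives $\alpha(n)\in2M$. Colinearity gives $f(n)\in g+2H$, so $f(n)=r(g+2a)+2sg+tb$ with $r$ odd. Then
$$2rg=\alpha(fn)=f(\alpha n)\in2R\cap\mathbb Zg=4\mathbb Zg,$$
a contradiction.

## 4. Pure Galois descent

### 4.1. Setting

From now on $H$ is a Hopf algebra over a field $k$, with bijective antipode $S$ and augmentation ideal $H^+$. We use Sweedler notation without summation signs.

We recall the following from [HV, §4]. A *quasi partial comodule algebra* is an algebra and quasi partial comodule $A$ for which $K=\ker\pi$ is a two-sided ideal and
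$$\rho:A\to C:=A\bullet H=(A\otimes H)/K$$
is an algebra map. We write $a\bullet h=\pi(a\otimes h)$. Inside $C$ we abbreviate $a\bullet1$ to $a$ and $1\bullet h$ to $h$; these two elements commute. The $A$-bimodule structure of $C$ is $x\cdot c\cdot y=xc\rho(y)$. We put $B=\{b:\rho(b)=b\bullet1\}$ and $\mathrm{can}(x\otimes y)=x\rho(y)$.

For a right $A$-module $M$, write $MK=(M\otimes1)K\subseteq M\otimes H$. A *minimal partial Hopf module* is a right $A$-module and quasi partial comodule $M$ with $K_M=MK$ and $\rho(ma)=\rho(m)\rho(a)$. Thus $M\bullet H=M\otimes_AC$.

The functor $-\otimes_BA$ takes values in these modules and is left adjoint to $(-)^{\mathrm{co}H}$ [HV, Proposition 4.17]. If $\mathrm{can}$ is bijective and $B\subseteq A$ is left pure, the unit of this adjunction is invertible [HV, Proposition 4.23]. Our task concerns the counit.

Write $p=\mathrm{id}\otimes\varepsilon$. Multiplicativity of $\rho$ gives $R_MR_A\subseteq R_M$, and products of subcomodules are subcomodules. So $Y:=GA$ is a comodule algebra, and $GM$ is an ordinary right $(Y,H)$-Hopf module. Their coinvariants are $B\otimes1\cong B$ and $M^{\mathrm{co}H}\otimes1$. By Lemma 3.1, $p:GM\to M$ is onto. For $w\in GM$,
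$$w=p(w_0)\otimes w_1,\qquad \rho(pw)=p(w_0)\bullet w_1. \tag{3}$$
Put $I=\ker(p:Y\to A)$.

We say that $A$ is *of coring type* if
$$\Delta_C:C\to C\otimes_AC,\qquad a\bullet h\mapsto(a\bullet h_1)\otimes_A(1\bullet h_2)$$
is well defined. In that case, lifting $a$ to $Y$ and using (3) gives
$$\Delta_C\big((x\bullet h)\rho(a)\big)=(x\bullet h_1)\otimes_Ah_2\,\rho(a). \tag{4}$$

Let $Y'$ be a comodule algebra, $q:Y'\to A$ an algebra surjection, and $f=(q\otimes H)\delta$. The *restriction* of $Y'$ to $A$ is the quasi partial comodule algebra in which $K$ is the ideal generated by $f(\ker q)$ and $\rho q=\pi f$.

### 4.2. The scope of the hypotheses

**Lemma 4.1.** *If $A$ is geometric, then $K=\mathfrak s\otimes H^+$ for an ideal $\mathfrak s$ of $A$ contained in $B$, and $A$ is of coring type.*

*Proof.* Let $\mathfrak s$ be the smallest subspace with $K\subseteq\mathfrak s\otimes H$. It is an ideal because $K$ is. Put $R=R_A$ and $R'=\{w:w(1\otimes H)\subseteq R\}$.

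Let $z=\sum a\otimes h\in K$ and $g\in H$. Since $K(1\otimes H)\subseteq R$ and $R$ is a subcomodule,
$$z_0(1\otimes g)\otimes z_1=\delta\big(z(1\otimes g_1)\big)(1\otimes1\otimes Sg_2)\in R\otimes H .$$
So $\delta(z)\in R'\otimes H$. It follows that
$$\sum a\otimes g\otimes h=z_0(1\otimes S(z_1)g)\otimes z_2\in R\otimes H.$$
Hence $\mathfrak s\otimes H\subseteq R$. This gives $\mathfrak s\subseteq B$ and $K=R\cap(A\otimes H^+)=\mathfrak s\otimes H^+$.

For $s\in\mathfrak s$ and $h\in H^+$ we get $(s\bullet h_1)\otimes_Ah_2=\rho(s)\otimes_Ah=1\otimes_A(s\bullet h)=0$. So $\Delta_C$ is well defined. ∎

The geometric hypothesis is therefore very restrictive. Take the translation group of the plane acting partially on two lines: $A=k[x,y]/(xy)$, $H=k[x',y']$ and $K=(xy'+x'y+x'y')$. Here $\mathfrak s=A$, but $x'\notin K$. So this comodule algebra is not geometric in vector spaces, contrary to a statement in [HV, Examples 4.4]. The next lemma shows that case (b) covers it.

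**Lemma 4.2.** *If $H$ is commutative, every restriction is of coring type.*

*Proof.* We have $A\otimes H=(1\otimes H)f(Y')$, and $1\otimes H$ is central. Hence $K=(1\otimes H)f(\ker q)$. The formula for $\Delta_C$ sends $(1\otimes h)f(y)$ to $h_1\otimes_Ah_2\,\rho(qy)$, which vanishes for $y\in\ker q$. ∎

### 4.3. Two symmetry properties

Let $L$ be a simple right $A$-module. Let $\mathbb D=\mathrm{End}_A(L)$, with centre $F$. Let $\Gamma=\mathrm{End}_{\mathbb D}(L)$ act on the right, and write $a\mapsto\bar a$ for the map $A\to\Gamma$. Put $H_F=F\otimes H$.

Let $K_L\subseteq H_F$ be the smallest $F$-subspace such that the image of $K$ in $\Gamma\otimes_FH_F$ lies in $\Gamma\otimes_FK_L$. It is a two-sided ideal. The next lemma uses a standard argument from the theory of generalized identities; compare [Mar].

**Lemma 4.3.** *Inside $L\otimes_FH_F=L\otimes H$ we have $L\otimes_FK_L\subseteq LK$.*

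*Proof.* Write the image of $z\in K$ as $\sum_{j=1}^r\bar a_j\otimes\kappa_j$, where $a_j\in A$ and the $\bar a_j$ are $F$-linearly independent. The elements $\kappa_j$ obtained in this way span $K_L$.

Let $W\subseteq L^r$ be the $A$-submodule spanned by all $(la_1x,\dots,la_rx)$ with $l\in L$, $x\in A$. Suppose $W\ne L^r$. Then a nonzero homomorphism $L^r\to L$ kills $W$. So there are $d_j\in\mathbb D$, not all zero, with $\sum d_j(la_j)=0$ for all $l$.

But $\mathbb D\otimes_F\Gamma^{\mathrm{op}}$ acts faithfully on $L$. Indeed, its ideals have the form $\mathbb D\otimes_F\mathfrak q$, because $\mathbb D$ is simple with centre $F$, and $\Gamma$ acts faithfully. This contradicts the independence of the $\bar a_j$, so $W=L^r$.

The map $(l_j)\mapsto\sum l_j\otimes\kappa_j$ sends $W$ into $LK$, since $z(x\otimes1)\in K$. The claim follows. ∎

**Lemma 4.4.** *Suppose that $\mathrm{can}$ is bijective and that (a), (b) or (c) holds. Then $C=\rho(A)A$, and:*

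* *(α) $S^{-2}(K_L)\subseteq K_L$ for every simple right $A$-module $L$;*
* *(β) $\sum S^{-1}(h)\,g\,\rho(a)=0$ in $C$ for all $\sum a\otimes h\in K$ and $g\in H$.*

*Proof.* In all three cases $A$ is of coring type. We first derive two identities.

Let $C_2=(A\otimes H\otimes H)/(K_{12}+K_{13})$, where $K_{12}=K\otimes H$ and $K_{13}$ is obtained from it by swapping the two copies of $H$. There are algebra maps $c\mapsto c_{12}$ and $c\mapsto c_{13}$ from $C$ to $C_2$. Since $\mathrm{can}$ is bijective, we can define
$$\chi:C\to C_2,\qquad \chi(x\rho(y))=\rho(x)_{12}\,\rho(y)_{13}.$$
It satisfies $\chi(xc)=\rho(x)_{12}\chi(c)$. So $c\otimes c'\mapsto c_{12}\chi(c')$ is well defined on $C\otimes_AC$. By (4), its composite with $\Delta_C$ is $c\mapsto c_{13}$. Thus $(1\otimes h_1\otimes1)\chi(h_2)=1\otimes1\otimes h$, and so
$$\chi(a\bullet h)=\rho(a)_{12}(1\otimes Sh_1\otimes h_2).$$

Applying $\varepsilon$ to the last factor gives a map $\iota:C\to C$ with $\iota(x\rho(y))=\rho(x)y$ and $\iota(a\bullet h)=\rho(a)S(h)$. Since $S$ is onto, $\rho(A)A$ contains $1\bullet H$, and hence equals $C$. Since $\iota$ is well defined,
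$$\sum\rho(a)S(h)=0\qquad\text{for }\textstyle\sum a\otimes h\in K. \tag{5}$$

Given $g\in H$, write $g=\sum\rho(x)x'$ in $C$, and put $\chi_g(c)=\sum\chi(cx)x'$. Then $\chi_g(a\bullet h)=\rho(a)_{12}(1\otimes gSh_1\otimes h_2)$. Again $c\otimes c'\mapsto c_{12}\chi_g(c')$ is well defined on $C\otimes_AC$. Composing it with $\Delta_C$ gives
$$\sum a\otimes h_1gS(h_2)\otimes h_3\in K_{12}+K_{13}\qquad\text{for }\textstyle\sum a\otimes h\in K. \tag{6}$$

*Case (a).* By Lemma 4.1, $K_L$ is $0$ or $F\otimes H^+$, which gives (α). For $s\in\mathfrak s$ and $h\in H^+$ we have $S^{-1}(h)g\rho(s)=s\bullet S^{-1}(h)g=0$, which gives (β).

*Case (b).* Here $S^2=\mathrm{id}$ and $1\bullet H$ is central in $C$. So (α) is trivial, and (β) follows from (5).

*Case (c), property (β).* The map
$$\tilde\iota:Y\otimes H\to Y\otimes H,\qquad y\otimes h\mapsto y_0\otimes y_1S(h)$$
has inverse $y\otimes h\mapsto y_0\otimes S^{-1}(h)y_1$. By (3) and (5), it maps $\tilde K=\ker(Y\otimes H\to C)$ into itself. It also preserves the finite-dimensional space $V\otimes H$, for each finite-dimensional subcomodule $V\subseteq Y$. Hence $\tilde\iota(\tilde K)=\tilde K$.

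Applying $\tilde\iota^{-1}$ gives $\sum S^{-1}(h)\rho(a)=0$ for $\sum a\otimes h\in K$. Apply this to $\sum x'a\otimes h$ and multiply on the left by $x$. We get $\sum S^{-1}(h)\,x\rho(x')\,\rho(a)=0$. Since $C=A\rho(A)$, (β) follows.

*Case (c), property (α).* Let $N=K_L^\perp$, a subcoalgebra of the $F$-Hopf algebra $H_F^*$. The matrix coefficients of the adjoint action of $H_F$ on $H_F/K_L$ are
$$d_2(g)\,d_1S(d_3),\qquad d\in N,\ g\in H_F.$$
They span a subcoalgebra $\Lambda_0$. By (6), for $\kappa\in K_L$,
$$\kappa_1gS(\kappa_2)\otimes\kappa_3\in K_L\otimes_F H_F+H_F\otimes_F K_L.$$
This says that $\Lambda_0N\subseteq N$.

The algebra $\Lambda$ generated by $\Lambda_0$ is a sub-bialgebra of a finite-dimensional Hopf algebra, so $S(\Lambda)\subseteq\Lambda$. For $d\in N$ we have $d_1S(d_3)\otimes d_2\in\Lambda_0\otimes_F N$. Therefore
$$S^2(d)=S\big(d_1S(d_3)\big)\,d_2\in\Lambda N\subseteq N .$$
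By finite dimensionality $S^2(N)=N$, and (α) follows. ∎

### 4.4. The descent argument

We use the following result of Schneider [Sch, Theorem I].

> Let $H$ have bijective antipode, and let $Y$ be a comodule algebra with coinvariants $B$. Suppose that $Y$ is injective as a comodule and that $\mathrm{can}_Y:Y\otimes_BY\to Y\otimes H$ is onto. Then $B\subseteq Y$ is $H$-Galois and faithfully flat on both sides, and $Z^{\mathrm{co}H}\otimes_BY\to Z$ is bijective for every right Hopf module $Z$.

**Proposition 4.5.** *Under the hypotheses of Lemma 4.4, suppose that $B\subseteq A$ is left pure. Then $B\subseteq Y$ is faithfully flat $H$-Galois, and $\ker(p:GM\to M)=GM\cdot I$ for every minimal partial Hopf module $M$.*

*Proof.*

**Step 1: an approximate total integral.** By Cohn's criterion [Lam, Theorem 4.89], purity means the following. A finite system $\sum_jb_{ij}x_j=b_i$ with $b_{ij},b_i\in B$ is solvable in $B$ whenever it is solvable in $A$.

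Let $\lambda$ range over the finite subsets of $B\times A$, directed by inclusion. For each $\lambda$ there is a $k$-linear map $E_\lambda:A\to B$ with
$$E_\lambda(1)=1,\qquad E_\lambda(ba)=bE_\lambda(a)\quad\text{for }(b,a)\in\lambda.$$
Indeed, these conditions form such a system in the values of $E_\lambda$ on finitely many basis vectors, and the identity map of $A$ solves it.

For a vector space $W$, let $W^\sharp$ be the space of nets $(w_\lambda)$ in $W$, modulo eventual equality. We suppress $\lambda$ and write $\approx$ for eventual equality. The threshold may depend on the elements involved, but it is uniform on finite-dimensional subspaces.

The $E_\lambda$ define a left $B$-linear map $E:A\to B^\sharp$. Since $\mathrm{can}$ is bijective, we obtain a left $A$-linear map
$$\tilde E:C\to A^\sharp,\qquad x\rho(y)\mapsto xE(y).$$
Choose linear maps $\psi=\psi_\lambda:H\to A$ representing $h\mapsto\tilde E(1\bullet h)$. Then $\psi(1)\approx1$. For every right $A$-module $M$,
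$$\sum m\,\psi(h)\approx0\qquad\text{whenever }\textstyle\sum m\otimes h\in MK. \tag{7}$$

The map $c\otimes c'\mapsto c\,\rho(\tilde Ec')$ is well defined on $C\otimes_AC$. By (4), its composite with $\Delta_C$ sends $x\rho(y)$ to $xE(y)\bullet1$. So this composite is $c\mapsto\tilde E(c)\bullet1$. Hence $h_1\,\rho(\psi(h_2))\approx\psi(h)\bullet1$, and therefore
$$\rho(\psi(h))\approx\psi(h_2)\bullet S(h_1).$$

Put $\tau=\psi S^{-1}$ and $\varphi(h)=\tau(h_1)\otimes h_2\in A\otimes H$. The map $\varphi$ is colinear and $\varphi(1)\approx1$. The last display gives $\pi\varphi(h)\approx\rho\tau(h)$. So for each finite-dimensional subcoalgebra $D\subseteq H$, the subcomodule $\varphi(D)$ eventually lies in $R_A$, and hence in $Y$.

**Step 2: averaging.** For a right $(Y,H)$-Hopf module $Z$, we use Doi's formula [Doi]:
$$\Phi(w\otimes h)=w_0\,\varphi(S(w_1)h)\in Z .$$
It is defined for large $\lambda$ on each finite-dimensional subspace of $Z\otimes H$. Direct computation gives, for $y\in Y$,
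$$\Phi(\delta w)\approx w,\qquad \delta\Phi(w\otimes h)\approx\Phi(w\otimes h_1)\otimes h_2,\qquad \Phi(wy\otimes h)\approx w_0\,\Phi(y\otimes S(w_1)h). \tag{8}$$
We draw three consequences.

*(i) $Y$ is an injective comodule.* Let $V'\subseteq V$ be finite-dimensional comodules and $f:V'\to Y$ a colinear map. Extend $f$ linearly to $f':V\to Y$. For large $\lambda$, the map $v\mapsto\Phi(f'(v_0)\otimes v_1)$ is a colinear extension of $f$. Comodules are locally finite, so injectivity follows by Zorn's lemma.

*(ii) If $M$ is minimal, $w\in GM$ and $p(w)=0$, then $\Phi(w\otimes h)\approx0$.* By (3), $p(w_0)\otimes w_1=w\in K_M=MK$. Since $K$ is a left ideal, (7) gives
$$p\Phi(w\otimes h)=p(w_0)\,\psi(S^{-1}(h)w_1)\approx0 .$$
By (3) and (8), $\Phi(w\otimes h)\approx p\Phi(w\otimes h_1)\otimes h_2\approx0$.

*(iii) A right Hopf module with $Z=ZI$ is zero.* By (ii) for $M=A$ and the third identity in (8), $\Phi$ eventually kills each element of $ZI\otimes H$. So $w\approx\Phi(\delta w)\approx0$ for all $w\in Z$.

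**Step 3: $Y(A\otimes1)=A\otimes H$.** Let $D\subseteq H$ be a finite-dimensional subcoalgebra, and put $Y_D=Y\cap(A\otimes D)$. Suppose that $Y_D$ does not generate the finitely generated right $A$-module $A\otimes D$.

Then there are a simple right module $L$ and a nonzero $A$-linear map $A\otimes D\to L$ that kills $Y_D$. This map has the form $a\otimes d\mapsto u(d)a$, with $0\ne u:D\to L$. For $g\in D$, define the right $A$-linear map
$$\Omega_g:A\otimes H\to L^\sharp,\qquad \Omega_g(a\otimes h)=u(g_2)\,\tau(g_1S^{-1}h)\,a .$$

*The map $\Omega_g$ kills $Y$.* For $y\in Y$, put $\Psi(g)=\varphi(gS^{-1}(y_1))\,y_0$. This element eventually lies in $Y$, and $\delta\Psi(g)\approx\Psi(g_1)\otimes g_2$. By (3),
$$\Psi(g)\approx\tau(g_1S^{-1}y_1)\,p(y_0)\otimes g_2 .$$
So $\Psi(g)$ eventually lies in $Y_D$. Its image in $L$ is $\Omega_g(y)$, which is therefore zero.

*The map $\Omega_g$ kills $K$.* Let $z\in K$ have image $\sum_j\bar a_j\otimes\kappa_j$, with $a_j\in A$ and $\kappa_j\in K_L$. Write $\psi_L(l\otimes h)=l\psi(h)$ on $L\otimes H=L\otimes_FH_F$. Then
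$$\Omega_g(z)=\sum_j\psi_L\Big(u(g_2)\otimes_FS^{-2}\big(\kappa_jS(g_1)\big)\Big)\,a_j .$$
By (α) and Lemma 4.3, the arguments of $\psi_L$ lie in $LK$. They do not depend on $\lambda$, so (7) gives $\Omega_g(z)=0$.

Since $C=\rho(A)A$, we have $A\otimes H=Y(A\otimes1)+K$. Hence $\Omega_g=0$ for all $g\in D$. But for $d\in D$,
$$u(d)\approx u(d_3)\,\tau(d_2S^{-1}d_1)=\Omega_{d_2}(1\otimes d_1)\approx0.$$
This contradicts $u\neq0$, and Step 3 is proved.

**Step 4: $Y$ is Galois.** Make $Y\otimes H$ a right Hopf module, with $Y$ acting on the first factor and with coaction
$$y\otimes h\mapsto y_0\otimes h_2\otimes S^{-1}(h_1)y_1.$$
The elements of $\delta(Y)$ are coinvariant. So $Z=(Y\otimes H)/\delta(Y)(Y\otimes1)$ is a Hopf module. By (3) and Step 3,
$$Z/ZI\cong(A\otimes H)/Y(A\otimes1)=0 .$$
By (iii), $Z=0$. Thus the map $y\otimes y'\mapsto y_0y'\otimes y_1$ is onto $Y\otimes H$.

Composing it with the bijection $y\otimes h\mapsto y_0\otimes S^{-1}(h)y_1$ gives $\mathrm{can}_Y$, which is therefore onto. Together with (i), this verifies the hypotheses of Schneider's theorem.

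**Step 5: the kernel of $p$.** Clearly $GM\cdot I\subseteq\ker p$. Conversely, let $w\in GM$ with $p(w)=0$. Then $(p\otimes H)\delta(w)=w\in MK$.

So, modulo $(\ker p)\otimes H$, the element $\delta(w)$ is a finite sum of elements $\sum w'y\otimes h$, where $w'\in GM$, $\sum y\otimes h\in Y\otimes H$ and $\sum p(y)\otimes h\in K$. Apply $\Phi$. By (ii) and (8), $w$ is eventually the sum of the corresponding elements
$$w'_0\sum\Phi\big(y\otimes S(w'_1)h\big).$$
For every $g\in H$, property (β) gives
$$p\sum\Phi(y\otimes S(g)h)=\sum p(y_0)\,\psi\big(S^{-1}(h)\,g\,y_1\big)\approx\tilde E\Big(\sum S^{-1}(h)\,g\,\rho(py)\Big)=0 .$$
So for large $\lambda$ the inner sums lie in $I$. Hence $w\in GM\cdot I$. ∎

**Proof of Theorem C.**

*Sufficiency.* Suppose that $\mathrm{can}$ is bijective and that $B\subseteq A$ is left pure. The unit is invertible by §4.1. By Proposition 4.5 and Schneider's theorem, the counit at a minimal $M$ is the composite of bijections
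$$M^{\mathrm{co}H}\otimes_BA\cong(M^{\mathrm{co}H}\otimes_BY)\otimes_YA\cong GM/(GM\cdot I)\cong M .$$
Both ends are minimal, so the induced map on $-\bullet H=-\otimes_AC$ is also bijective. Hence the counit is an isomorphism of partial Hopf modules.

The bijection $\mathrm{can}_Y$ induces $A\otimes_BA\cong(A\otimes H)/(A\otimes1)I$, where $I=(p\otimes H)\delta(I)$ by (3). Since $\mathrm{can}$ is injective, $K=(A\otimes1)I$. So $A$ is the restriction of $Y$.

*Necessity.* Suppose that $-\otimes_BA$ is an equivalence, so that the unit and counit are invertible. Then $N\to N\otimes_BA$ is injective for every right $B$-module $N$, which is left purity.

Give the right $A$-module $C$ the counital datum
$$C\bullet H=C\otimes_AC,\qquad \pi_C(c\otimes h)=c\otimes_Ah,\qquad \rho_C=\Delta_C.$$
The subcomodule $(\pi\otimes H)\delta(A\otimes H)$ lies in $R_C$ and maps onto $C$. So $C$ is quasi by Lemma 3.1, and it is a minimal partial Hopf module by (4).

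Let $e:C\to A$ be the counit, $e(a\bullet h)=a\varepsilon(h)$. Applying $e\otimes_AC$ to the equation $\Delta_C(c)=c\otimes1$ shows that $C^{\mathrm{co}H}=A\bullet1\cong A$. The counit of the adjunction at $C$ is then $\mathrm{can}$, which is therefore bijective. ∎

In case (a), $R_{N\otimes_BA}$ is the image of the comodule $N\otimes R_A$, so $N\otimes_BA$ is geometric. Under the equivalent conditions of Theorem C, every minimal partial Hopf module is thus geometric. So the target category is the one in [HV, Corollary 4.29].

**Example 4.6 (left purity is strictly weaker).** Let $\mathfrak a,\mathfrak a'$ be ideals of an algebra $B$ with $\mathfrak a\cap\mathfrak a'=0$. Let $H=k^{\mathbb Z/2}$ coact on $B\times B$ by the swap, and restrict to $A=B/\mathfrak a\times B/\mathfrak a'$.

In the notation of §4.1, $f(\ker q)=(\mathfrak a+\mathfrak a')A\otimes H^+$ is already an ideal. So $R_A=f(B\times B)$, and $A$ is geometric. Its coinvariants are $B$. The map $\mathrm{can}$ identifies both $A\otimes_BA$ and $C$ with $A\times(B/(\mathfrak a+\mathfrak a'))^2$.

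Now take, using $3\times3$ matrix units,
$$B=\langle e_{11},e_{22},e_{33},e_{21},e_{23}\rangle\times k[t],\qquad \mathfrak a=\langle e_{33},e_{23}\rangle\times0,\qquad \mathfrak a'=\langle e_{11},e_{21}\rangle\times(t).$$

* The map $(x,x')\mapsto x\,(e_{11}+e_{22},1)+x'\,(e_{33},0)$ is a left $B$-linear retraction $A\to B$. So $B$ is left pure in $A$.
* $A$ is flat on neither side, since $k[t]/(t)$ is a direct summand.
* $B$ is not commutative, so it is not central.
* $B$ is not right pure. For the column module $k^3$, the second basis vector lies in $\mathfrak ak^3\cap\mathfrak a'k^3$, so it vanishes in $A\otimes_Bk^3$.

Theorem C(a) therefore applies to this extension, whereas neither alternative of [HV, Corollary 4.29] does, nor does any criterion that requires purity on both sides.
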